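\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathbb C^+}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathbf P(\mathbb R)}
\newcommand{\Univ}{\mathbf{Univ}(\mathbb R)}
\newcommand{\ID}{\mathbf{ID}(\rhd)}
\newcommand{\cN}{\mathcal N}
\newcommand{\dd}{{\rm d}}
\newcommand{\id}{{\rm id}}
\newcommand{\wto}{\overset{\rm w}{\to}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

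\begin{document}

\title{Infinitesimal Arrays, Monotone Convolution, and Loewner Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study monotone convolutions of infinitesimal triangular arrays on $\R$ without moment assumptions. Franz, Hasebe and Schlei{\ss}inger proved that the limits have univalent Cauchy transforms if the variances tend to zero, and Soong and Hasebe showed that some hypothesis is needed. We find the optimal hypothesis on the entries; it holds, for instance, for all unimodal arrays. For an arbitrary infinitesimal array we give necessary and sufficient conditions for convergence and for univalence of the limit.

We also show that convergence to a Loewner chain, to its Markov process, and to a classical additive process are equivalent, and deduce that the classical and monotone versions of L\'evy's limit theorem are equivalent. Finally, we determine all limit laws of centered sums of identically distributed variables.
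\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monotone convolution and infinitesimal arrays}

Let $\cP$ be the set of probability measures on $\R$. The $F$-transform $F_\mu$ of $\mu\in\cP$ is the reciprocal of the Cauchy transform $\int(z-x)^{-1}\mu(\dd x)$. It maps the upper half-plane $\Ha$ into itself, and Muraki's monotone convolution \cite{Mur} is given by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$. An \emph{additive Loewner chain} $(F_{0t})$ comes from $F$-transforms $F_{st}=F_{m_{st}}$, continuous in $s\le t$, with $F_{ss}=\id$ and $F_{su}=F_{st}\circ F_{tu}$. Franz, Hasebe and Schlei{\ss}inger \cite[Theorems 1.14, 1.16]{FHS} put these chains in bijection with monotone increment processes, and with the Markov processes whose kernels are $x\mapsto\delta_x\rhd m_{st}$. The marginals $m_{0t}$ make up the class $\Univ$ of measures with univalent $F$-transform.

Throughout, $\{\mu_{n,j}\}_{1\le j\le k_n}\subset\cP$ is an \emph{infinitesimal array}, that is, $k_n\to\infty$ and $\max_j\mu_{n,j}([-\delta,\delta]^c)\to0$ for each $\delta>0$. We write $F_{n,j}=F_{\mu_{n,j}}$ and
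\[
\lambda_n=\mu_{n,1}\rhd\cdots\rhd\mu_{n,k_n}.
\]
The Khintchine type theorem \cite[Theorems 1.20, 6.9]{FHS} has two parts. Each measure in $\Univ$ is the limit of such a sequence $\lambda_n$. Conversely, each limit lies in $\Univ$, provided that the variances satisfy
\begin{equation}\label{var}
\max_j\sigma^2(\mu_{n,j})\to0 .
\end{equation}
It was conjectured in \cite{FHS} that \eqref{var} is superfluous. Soong and Hasebe \cite{SH} recently disproved this: every probability measure is a limit. They also proved that limits of powers $\nu_n^{\rhd k_n}$ belong to the class $\ID$ of $\rhd$-infinitely divisible laws.

This leaves two questions. What should replace \eqref{var}? And when does $\lambda_n$ converge to a given law? The second is posed, for two classes of limits, in \cite[Problems 6.38, 6.44]{FHS}.

For $\gamma\in\R$ and a finite non-negative measure $\rho$ on $\R$ we set
\[
\phi^{\gamma,\rho}(z)=-\gamma+\int_\R\frac{1+xz}{x-z}\,\rho(\dd x).
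\]
The Boolean, free and classical infinitely divisible laws $\mu_\uplus^{\gamma,\rho}$, $\mu_\boxplus^{\gamma,\rho}$, $\mu_*^{\gamma,\rho}$ are determined, respectively, by $F=\id+\phi^{\gamma,\rho}$, by $(\id-\phi^{\gamma,\rho})\circ F=\id$ (see \cite{BV}), and by the characteristic exponent $i\gamma\xi+\int(e^{i\xi x}-1-\frac{i\xi x}{1+x^2})\frac{1+x^2}{x^2}\rho(\dd x)$.

\subsection{Summary of results}

Classical limit theorems look at an entry from the origin. For monotone convolution we have to look at it from every point $c\in\R$. With $a_{n,j}=\int_{|x|<1}x\,\mu_{n,j}(\dd x)$ and $r>0$, define finite measures
\[
\rho_{n,j}^{c,r}(B)=\int_{c+B}\frac{(x-a_{n,j})^2}{r^2+(x-c)^2}\,\mu_{n,j}(\dd x).
\]

\begin{definition}
A finite measure $\rho$ on $\R$ is a \emph{tangent measure} of the array if $\rho_{n,j_n}^{c_n,1}\wto\rho$ along a subsequence, for some indices $j_n$ and real numbers $c_n$. We then call $\id+\phi^{0,\rho}$ a \emph{tangent map}.
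\end{definition}

Our first result is the optimal form of the Khintchine type theorem.

\begin{theorem}\label{thmA}
For an infinitesimal array, the following two properties are equivalent.
\begin{enumerate}[\rm(1)]
\item All tangent maps are univalent.
\item Whenever $\nu_n$ is a finite monotone convolution of entries of the $n$th row and Dirac measures, in any order and with repetitions allowed, every weak limit point of $(\nu_n)$ belongs to $\Univ$.
\end{enumerate}
In particular, {\rm(1)} implies that every weak limit point of $(\lambda_n)$ belongs to $\Univ$.
\end{theorem}

A Dirac measure splits into arbitrarily small shifts. So if (1) fails, the given entries and small shifts form an infinitesimal array with a non-univalent limit.

\begin{corollary}\label{corA}
Each of the following conditions implies {\rm(1)}:
\begin{enumerate}
\item[\rm(V)] $\max_j\sup_{c\in\R}\int_{[c,c+1]}x^2\,\mu_{n,j}(\dd x)\to0$;
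\item[\rm(U)] every $\mu_{n,j}$ is unimodal.
\end{enumerate}
For either condition, the limits of the infinitesimal arrays satisfying it form exactly the set $\Univ$.
\end{corollary}

\begin{remark}
Condition (V) follows from \eqref{var}, but it requires no moments: it holds for shrinking dilations of the Cauchy law. The counterexample in \cite{SH} consists of small shifts and the entry with $F$-transform $z-1/(z-n)$, which has atoms near $-1/n$ and $n$, the latter of mass about $n^{-2}$. Hence in (V) the exponent $2$ cannot be lowered, and convergence to zero cannot be weakened to boundedness. The use of large shifts in the proof of (2)$\Rightarrow$(1) comes from that example.
\end{remark}

Next we drop every hypothesis except infinitesimality. Fix $r>0$ and put $N_r(x,z)=(r^2+xz)/(x-z)$. A \emph{driving triple} $(K,\gamma,H)$ consists of a closed set $K$ with $\{0,1\}\subset K\subset[0,1]$, a continuous function $\gamma\colon[0,1]\to\R$, and a finite measure $H$ on $\R\times[0,1]$ whose time marginal has no atoms. Let $u^+=\min(K\cap[u,1])$. For $t\in K$ consider the equation
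\begin{equation}\label{LE}
w(s)=z+\gamma(s)-\gamma(t)+\int_{\R\times[s,t]}N_r\bigl(x,w(u^+)\bigr)\,H(\dd x\,\dd u),\qquad 0\le s\le t .
\end{equation}
It has a unique solution $w(s)=F_{st}(z)$ (Proposition \ref{propL}). The components of $[0,1]\setminus K$ are called \emph{gaps}. Across a gap $(s,t)$ the solution makes a single jump, given by $F_{st}(z)=z+\gamma(s)-\gamma(t)+\int N_r(x,z)H(\dd x\times[s,t])$.

For the given array, define centering constants and measures by
\[
c_{n,k_n}=0,\quad c_{n,j-1}=\Re F_{n,j}(c_{n,j}+ir),\qquad \rho_{n,j}=\rho_{n,j}^{c_{n,j},r},\quad R_n=\sum_j\rho_{n,j}.
\]
Writing $U(I)$ for the uniform distribution on an interval $I$, put
\[
t_{n,j}=\frac{j/k_n+\sum_{l\le j}\rho_{n,l}(\R)}{1+R_n(\R)},\quad K_n=\{t_{n,j}\}_{0\le j\le k_n},\quad H_n=\sum_j\rho_{n,j}\otimes U([t_{n,j-1},t_{n,j}]).
\]
Closed sets carry the Hausdorff metric, and measures carry the weak topology.

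\begin{theorem}\label{thmB}
Consider an arbitrary infinitesimal array.
\begin{enumerate}[\rm(1)]
\item $(\lambda_n)$ is tight if and only if for some $r$ (equivalently, for all large $r$) the sequence $(c_{n,0})$ is bounded and $(R_n)$ is bounded and tight.
\item For such an $r$, we have $\lambda_n\wto\mu$ if and only if $F_\mu=c+F_{01}$ for every limit point $(c,K,H)$ of $(c_{n,0},K_n,H_n)$, where $(F_{st})$ is driven by $(K,0,H)$.
\item In that case fix any limit point. Then $\mu\in\Univ$ if and only if $F_{st}$ is injective on $F_{t1}(\Ha)$ for every gap $(s,t)$ of $K$. This holds in particular if $\max_j\rho_{n,j}(\R)\to0$.
\end{enumerate}
\end{theorem}

This answers \cite[Problem 6.38]{FHS}, for every limit law. In general one has to solve \eqref{LE} to apply the criterion, and limit points appear because many chains end at the same map. For the law of large numbers and the central limit theorem we make it explicit in Corollary \ref{corB}.

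Classical and monotone convergence of the rows are not equivalent \cite[Proposition 6.37]{FHS}. The equivalence is restored at the level of processes. Now let $0=t_{n,0}<\dots<t_{n,k_n}=1$ be any partitions with mesh tending to zero. For $\star\in\{\rhd,*\}$ let $\lambda_n^\star(t)$ be the $\star$-convolution of the $\mu_{n,j}$ with $t_{n,j}\le t$. Let $M_n$ be the right-continuous Markov step process that starts at $0$ and moves at time $t_{n,j}$ according to the kernel $x\mapsto\delta_x\rhd\mu_{n,j}$. Such chains go back to Letac and Malouche \cite{LM}.

\begin{theorem}\label{thmC}
For an infinitesimal array, the following three properties are equivalent.
\begin{enumerate}[\rm(1)]
\item $\lambda_n^\rhd(t)$ converges in the L\'evy metric, uniformly in $t$, to a continuous family $(m_t)$.
\item $\lambda_n^*(t)$ converges in the same sense to a continuous family $(\mu_*^{\gamma(t),\rho_t})$.
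\item $M_n$ converges in law in the Skorokhod space $D[0,1]$ to a stochastically continuous process.
\end{enumerate}
In this case $(F_{m_t})$ is the additive Loewner chain driven by $([0,1],\gamma,H)$, where $r=1$ and $H(\,\cdot\times[0,t])=\rho_t$, and the limit in {\rm(3)} is its Markov process. Every additive Loewner chain on $[0,1]$ occurs.
\end{theorem}

\begin{remark}
Equation \eqref{LE} with $K=[0,1]$, and the resulting homeomorphism between Loewner chains and classical additive processes, are due to Hasebe, Hotta and Murayama \cite{HHM}, following \cite{HH} for the circle. Theorem \ref{thmC} shows that their bijection, and the one between chains and Markov processes in \cite{FHS}, preserve domains of attraction. For identical entries, classical and monotone convergence were compared by Anshelevich and Williams \cite{AW}; see also \cite{SH}. For non-identical entries with finite variances, Wang and Wendler \cite{WW} proved a law of large numbers.
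\end{remark}

For normed sums, convergence at a single time suffices. Let $D_b$ denote dilation by $b$.

\begin{theorem}\label{thmD}
Let $b_n>0$ and $\mu_j\in\cP$ be such that $\{D_{b_n}\mu_j\}_{j\le n}$ is infinitesimal. Then $D_{b_n}(\mu_1\rhd\cdots\rhd\mu_n)$ converges to a non-Dirac law $\mu$ if and only if $D_{b_n}(\mu_1*\cdots*\mu_n)$ converges to a non-Dirac law $\mu_*^{\gamma,\rho}$. The limits determine each other through
\begin{equation}\label{SD}
\frac{F_\mu(z)}{F_\mu'(z)}=z+\Phi(z)-z\Phi'(z),\qquad\Phi=\phi^{\gamma,\rho},
\end{equation}
and this relation is a bijection between the classically and the monotonically selfdecomposable laws.
\end{theorem}

Thus the conditions asked for in \cite[Problem 6.44]{FHS} are the classical ones \cite[Theorem 6.36(3)]{FHS}, for the pair given by \eqref{SD}. Dirac limits are covered by Corollary \ref{corB}.

Finally, Khintchine's classical theorem allows centering constants, while the theorem on powers in \cite{SH} does not. With centering, univalence survives and infinite divisibility is lost.

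\begin{theorem}\label{thmE}
A measure $\mu$ is a weak limit of $\nu_n^{\rhd k_n}\rhd\delta_{b_n}$, for some $\nu_n\wto\delta_0$, $k_n\to\infty$ and $b_n\in\R$, if and only if it has one of the following forms.
\begin{enumerate}[\rm(a)]
\item $\mu=\nu\rhd\delta_b$ with $\nu\in\ID$ and $b\in\R$.
\item $\mu=\mu_\boxplus^{\gamma_2,\rho_2}\rhd\mu_\uplus^{\gamma_1,\rho_1}$, where $(1+x^2)\rho_l(\dd x)=u_l(x)\,\dd x$, one of the functions $u_1,u_2$ is non-increasing on $\R$, and the other is non-decreasing.
\end{enumerate}
All these measures lie in $\Univ$, and not all of them are of the form {\rm(a)}.
\end{theorem}

\subsection{Organization of the paper}

\begin{itemize}
\item Section \ref{secP}: facts on $F$-transforms and three lemmas.
\item Section \ref{secL}: existence, uniqueness and continuity for \eqref{LE}.
\item Section \ref{secC}: proof of Theorem \ref{thmC}.
\item Section \ref{secA}: proofs of Theorem \ref{thmA}, Corollary \ref{corA} and Theorem \ref{thmB}.
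\item Sections \ref{secD} and \ref{secE}: proofs of Theorems \ref{thmD} and \ref{thmE}.
\end{itemize}

\section{Preliminaries}\label{secP}

\subsection{Properties of $F$-transforms}

Convergence of holomorphic functions is always locally uniform. Let $\cN$ be the set of all $\phi^{\gamma,\rho}$. These are the Pick functions (holomorphic maps $\Ha\to\Ha\cup\R$) with $\inf_z\Im\phi(z)/\Im z=0$. For $\phi=\phi^{\gamma,\rho}$ put
\[
q_\phi(z)=\frac{\Im\phi(z)}{\Im z}=\int_\R\frac{1+x^2}{|x-z|^2}\,\rho(\dd x).
\]
We use the following known facts.

\begin{enumerate}[(F1)]
\item The $F$-transforms are the maps $\id+\phi^{\gamma,\rho}$. Weak convergence in $\cP$ is equivalent to convergence of the $F$-transforms, and to convergence of $\gamma$ together with weak convergence of $\rho$ \cite[Lemmas 2.3, 2.6]{FHS}. We write $q_\mu=q_{F_\mu-\id}$ and $q_{n,j}=q_{\mu_{n,j}}$. As $y\to\infty$, $q_\mu(iy)\to0$ uniformly over any tight family.
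\item If $\alpha_n\wto\alpha$ and $\alpha_n\rhd\beta_n\wto\lambda$, then $\beta_n$ converges weakly. Its limit is $\delta_0$ if $\alpha=\lambda$ \cite[Lemma 6.6]{FHS}.
\item For an infinitesimal array, $\mu_{n,1}*\cdots*\mu_{n,k_n}\wto\mu_*^{\gamma,\rho}$ if and only if $\sum_j(F_{n,j}-\id)\to\phi^{\gamma,\rho}$ \cite{Wang}. All classical limits have this form \cite{GK}.
\item Each $\phi\in\cN$ generates a flow $\dot g_t=\phi(g_t)$, $t\ge0$, of univalent $F$-transforms. The time-one maps are the $F$-transforms of the measures in $\ID$ \cite[Theorems 4.26, 6.16]{FHS}.
\item A non-constant holomorphic $g$ on $\Ha$ is univalent if $\Im g'$ does not change sign (Noshiro--Warschawski, \cite[Lemma 6.1]{FHS}). For $\phi=\phi^{\gamma,\rho}$, the function $\pi^{-1}\Im\phi$ is the Poisson integral of $(1+x^2)\rho$. Hence $\Im\phi'\ge0$ (resp.\ $\le0$) if and only if this measure has a non-decreasing (resp.\ non-increasing) density.
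\item (Hurwitz.) Let $g_n\to g$ with $g$ non-constant. If $\zeta_n\to g(w)$, then there are $w_n\to w$ with $g_n(w_n)=\zeta_n$ for large $n$. If $g$ is univalent, then on each compact set $g_n$ is eventually injective.
\end{enumerate}

\begin{lemma}\label{est}
For $\phi\in\cN$, $q=q_\phi$ and $z,w\in\Ha$,
\[
|\phi(z)-\phi(w)|\le|z-w|\sqrt{q(z)q(w)},\qquad \sqrt{q(w)}\le\Bigl(1+\frac{|z-w|}{\Im w}\Bigr)\sqrt{q(z)} .
\]
Moreover, $|\phi(iy)|/y$ is non-increasing in $y>0$.
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality applied to
\begin{equation}\label{dq}
\phi(z)-\phi(w)=(z-w)\int\frac{(1+x^2)\,\rho(\dd x)}{(x-z)(x-w)} .
\end{equation}
The second follows from $|x-z|\le|x-w|(1+|z-w|/\Im w)$. For $y\ge r$ we have $q(iy)\le q(ir)\le|\phi(ir)|/r$, so $|\phi(iy)|\le|\phi(ir)|+(y-r)q(ir)\le y|\phi(ir)|/r$.
\end{proof}

\begin{lemma}\label{fac}
Let $A_n,B_n,F$ be $F$-transforms with $A_n\circ B_n\to F$, and put $c_n=\Re B_n(i)$. Along a subsequence, $A_n(\,\cdot+c_n)$ and $B_n-c_n$ converge to $F$-transforms $A$ and $B$ with $F=A\circ B$.
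\end{lemma}

\begin{proof}
We have $1\le\Im B_n(i)\le\Im A_n(B_n(i))$. So the points $B_n(i)-c_n$ stay in a compact subset of $\Ha$, and so do their images under $A_n(\,\cdot+c_n)$. Montel's theorem gives limits $A,B\colon\Ha\to\Ha$ with $F=A\circ B$. The numbers $\inf\Im A(z)/\Im z$ and $\inf\Im B(z)/\Im z$ are at least $1$, and their product is at most $\inf\Im F(z)/\Im z=1$. Hence both equal $1$.
\end{proof}

\subsection{Infinitesimal entries far from the origin}

Since $N_r(x,ir)=ir$, there is a unique finite measure $\tilde\rho_{n,j}^{c,r}$ such that
\begin{equation}\label{tilde}
F_{n,j}(z+c)-\Re F_{n,j}(c+ir)=z+\int N_r(x,z)\,\tilde\rho_{n,j}^{c,r}(\dd x).
\end{equation}
Put $P_r\rho(z)=\int\frac{r^2+x^2}{|x-z|^2}\rho(\dd x)$ and $Q_{n,j}(z)=\int\frac{(x-a_{n,j})^2}{|x-z|^2}\mu_{n,j}(\dd x)$. Then
\begin{equation}\label{Pq}
P_r\tilde\rho_{n,j}^{c,r}(z)=q_{n,j}(z+c),\qquad P_r\rho_{n,j}^{c,r}(z)=Q_{n,j}(z+c).
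\end{equation}
By (F1) and Montel's theorem, $\rho_n\wto\rho$ if and only if $P_r\rho_n\to P_r\rho$ pointwise. Also, a sequence $(\rho_n)$ is bounded and tight if and only if $\sup_nP_r\rho_n(iy)\to0$ as $y\to\infty$. The next lemma compares the two expressions in \eqref{Pq}, uniformly in $c$.

\begin{lemma}\label{cmp}
Given $\eta,C>0$, there are $\epsilon_n\to0$ such that, for large $n$,
\[
|q_{n,j}(z)-Q_{n,j}(z)|\le\epsilon_nQ_{n,j}(z)
\]
for all $j$ and $z$ with $\Im z\ge\eta$ and $\min\{q_{n,j}(z),Q_{n,j}(z)\}\le C$.
\end{lemma}

\begin{proof}
We drop the indices. Let $X$ have law $\mu_{n,j}$, let $p=\mathbb P(|X|\ge1)$, and put $W=(X-a)/(z-X)$. Then $Q=\E|W|^2$ and $1+W=(z-a)/(z-X)$, so
\begin{equation}\label{qQ}
q=\frac{\E|1+W|^2}{|1+\E W|^2}-1=\frac{Q-|\E W|^2}{|1+\E W|^2}.
\end{equation}
From $W=\frac{X-a}{z-a}(1+W)$ and $\E[X-a;|X|<1]=ap$ we get
\[
\E W=\E[W;|X|\ge1]+\frac{ap}{z-a}+\E\Bigl[\frac{X-a}{z-a}W;|X|<1\Bigr].
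\]
For large $n$ we have $|a|\le1/2$. On $\{|X|\ge1\}$ the triangle inequality then gives $|z-a|^{-1}\le(2+\eta^{-1})|W|$, whence $p/|z-a|\le(2+\eta^{-1})\sqrt{pQ}$. Applying Cauchy--Schwarz to the other two terms, we obtain $|\E W|\le\kappa\sqrt Q$ with
\[
\kappa=(2+\eta^{-1})\sqrt p+\eta^{-1}\E[(X-a)^2;|X|<1]^{1/2}.
\]
By infinitesimality $\kappa\to0$, uniformly in $j$. If $q\le C$, then \eqref{qQ} gives $\sqrt{(1-\kappa^2)Q}\le\sqrt C(1+\kappa\sqrt Q)$. So $Q$ is bounded under either hypothesis, and \eqref{qQ} yields $q=(1+O(\kappa))Q$.
\end{proof}

\section{Loewner chains with jumps}\label{secL}

We say that driving triples converge if $K_n\to K$, $\gamma_n\to\gamma$ uniformly, and $H_n\wto H$.

\begin{proposition}\label{propL}
\begin{enumerate}[\rm(1)]
\item For $t\in K$ and $z\in\Ha$, equation \eqref{LE} has a unique continuous solution $s\mapsto F_{st}(z)\in\Ha$. Each $F_{st}$ is an $F$-transform, and $F_{su}=F_{st}\circ F_{tu}$ for $s\le t\le u$ in $K$.
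\item Let driving triples $(K_n,\gamma_n,H_n)$ converge to a driving triple $(K,\gamma,H)$. If $s_n\le t_n\in K_n$ and $(s_n,t_n)\to(s,t)$, then the solutions satisfy $F^n_{s_nt_n}\to F_{st}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1 (uniqueness). On compact subsets of $\Ha$ the functions $N_r(x,\cdot)$ are bounded and Lipschitz, uniformly in $x$. For two solutions, $\Delta(s)=\sup_{[s,t]}|w-\tilde w|$ therefore satisfies $\Delta(s)\le L\int_{[s,t]}\Delta(u)H(\R\times\dd u)$. The time marginal has no atoms, so Gronwall's lemma gives $\Delta=0$. The composition rule follows from uniqueness.

Step 2 (finite $K$). If $t'<t''$ are neighbors in $K$, then on $[t',t'']$ the equation reads
\[
w(s)=w(t'')+\gamma(s)-\gamma(t'')+\int N_r(x,w(t''))\,H(\dd x\times[s,t'']).
\]
So the solution exists, and it is a finite composition of $F$-transforms.

Step 3 (limits). Take triples as in (2), and assume that their solutions exist and are $F$-transforms. On the disk $|w-iy|\le y/2$ we have $|N_r(x,w)|\le(2r^2+3|x|y)/|x-iy|$. Since $(H_n)$ is bounded and tight,
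\[
\epsilon(y):=\sup_n\Bigl(\frac{2\|\gamma_n\|_\infty}{y}+\int\frac{2r^2/y+3|x|}{|x-iy|}\,H_n(\dd x\,\dd u)\Bigr)\to0\qquad(y\to\infty).
\]
If $\epsilon(y)<1/2$, a solution starting at $iy$ cannot reach the boundary of the disk. Hence, for all $n$ and all $s\le t\in K_n$,
\begin{equation}\label{apriori}
|F^n_{st}(iy)-iy|\le\epsilon(y)y .
\end{equation}
By the Schwarz--Pick lemma, for fixed $z$ all the values $F^n_{st}(z)$ lie in one compact subset of $\Ha$.

Put $w_n(s)=F^n_{st_n}(z)$, extended by $z$ for $s\ge t_n$. The continuous functions $\gamma_n$ and $s\mapsto H_n(\R\times[0,s])$ converge uniformly, so they are equicontinuous. Hence so are the $w_n$. Let $w$ be a uniform limit of a subsequence.

Suppose that $u_n\to u$, where $u$ is not the left endpoint of a gap of $K$. Then $\min(K_n\cap[u_n,1])\to u^+$. Indeed, each limit point lies in $K\cap[u,1]$, and it is at most any point of $K\cap(u,1]$. Thus the integrands in the equations for $w_n$, including the factor $\mathbf 1_{[s,t_n]}$, are uniformly bounded and converge along all sequences $(x_n,u_n)\to(x,u)$, except for countably many $u$. The exceptional set is $H$-null, so the extended continuous mapping theorem shows that $w$ solves \eqref{LE}. By Step 1 the whole sequence converges. The limit $F_{st}$ is holomorphic by Montel's theorem, and it is an $F$-transform by \eqref{apriori}.

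To prove (1), apply Step 3 to finite sets $K_n\to K$ that contain $t$. Then Step 3 gives (2) in general.
\end{proof}

In particular, a triple with $K=[0,1]$ drives an additive Loewner chain.

\section{From arrays to Loewner chains and Markov processes}\label{secC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $\phi_{n,j}=F_{n,j}-\id$. Let $F^n_{st}$ be the composition of the $F_{n,j}$, and $\Phi^n_{st}$ the sum of the $\phi_{n,j}$, over the indices with $s<t_{n,j}\le t$. Uniform convergence to a continuous limit is the same as convergence along all sequences $t_n\to t$ to a limit that depends only on $t$. By (F3), applied to truncated rows, (2) is therefore equivalent to
\begin{enumerate}
\item[(2$'$)] there are $\Phi_t=\phi^{\gamma(t),\rho_t}\in\cN$ with $\Phi^n_{0t_n}\to\Phi_t$ whenever $t_n\to t$.
\end{enumerate}

(2$'$)$\Rightarrow$(1). Write $\phi_{n,j}=\phi^{\gamma_{n,j},\theta_{n,j}}$. Let $K_n=\{t_{n,j}\}_j$, let $\gamma_n$ interpolate the partial sums of the $\gamma_{n,j}$ linearly, and put $H_n=\sum_j\theta_{n,j}\otimes U([t_{n,j-1},t_{n,j}])$. With $r=1$, this triple drives the maps $F^n_{st}$, $s,t\in K_n$. By (F1), $\gamma_n\to\gamma$ uniformly and $H_n(\,\cdot\times[0,t])\wto\rho_t$, where $\rho_t$ is continuous in $t$ and $\rho_0=0$. So the triples converge to $([0,1],\gamma,H)$. Proposition \ref{propL} gives (1) and identifies the limit.

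(1)$\Rightarrow$(2$'$). By (F2), $F^n_{st}$ converges to an $F$-transform $F_{st}$, and $F^n_{s_nt_n}\to\id$ whenever $t_n-s_n\to0$. Given $\epsilon\in(0,1/4]$, there is thus $\delta>0$ such that $|F^n_{st}(i)-i|\le\epsilon$ for large $n$ and all $t-s\le\delta$. By Lemma \ref{est}, $|F^n_{st}(iy)-iy|\le\epsilon y$ for all $y\ge1$.

For such $s,t$ we have $F^n_{st}(iy)-iy=\sum\phi_{n,j}(z_j)$, where $z_j=F^n_{t_{n,j}t}(iy)$ satisfies $|z_j-iy|\le\epsilon y$ and $\Im z_j\ge y$. Lemma \ref{est} gives $|\phi_{n,j}(z_j)-\phi_{n,j}(iy)|\le2\epsilon\Im\phi_{n,j}(iy)$. Hence
\begin{equation}\label{block}
|F^n_{st}(iy)-iy-\Phi^n_{st}(iy)|\le2\epsilon\Im\Phi^n_{st}(iy),\qquad y\ge1,\quad t-s\le\delta .
\end{equation}
Take $\epsilon=1/4$ and sum over the intervals $(s,t]$ of a fixed partition of mesh at most $\delta$. This gives
\[
\limsup_n\Im\Phi^n_{01}(iy)\le2\sum\Im(F_{st}(iy)-iy)=o(y).
\]
Next take any $\epsilon$ and sum \eqref{block} over a partition of $[0,t]$. For fixed $y\ge1$, the sequence $\Phi^n_{0t}(iy)$ is then within $O(\epsilon)$ of a convergent sequence, so it converges. By Vitali's theorem $\Phi^n_{0t}$ tends to a Pick function $\Phi_t$, and $\Phi_t\in\cN$ by the last display. Finally, if $t_n\to t$, then \eqref{block} shows that $\Phi^n_{0t_n}-\Phi^n_{0t}\to0$.

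(1)$\Rightarrow$(3). Extend all processes as constants after time $1$. Given $M_n(s)=x$, the variable $M_n(t)$ has Cauchy transform $1/(F^n_{st}-x)$. These kernels converge locally uniformly in $x$. So the finite-dimensional distributions converge to those of the Markov process of the chain, which is stochastically continuous.

For tightness, let $C=\sup_{n,s}|F^n_{s1}(i)|<\infty$, and let $\tau$ be the first time at which $|M_n|>R>C$. On $\{\tau\le1\}$ the strong Markov property gives
\[
\E\Bigl[\frac1{1+M_n(1)^2}\Bigm|\mathcal F_\tau\Bigr]=-\Im\frac1{F^n_{\tau1}(i)-M_n(\tau)}\le\frac1{R-C}.
\]
Therefore $\mathbb P(\tau\le1)\le\mathbb P(|M_n(1)|>L)+(1+L^2)/(R-C)$ for every $L$, so the variables $\sup_t|M_n(t)|$ are tight. If $h_n\to0$, the kernels from $s$ to $s+h_n$ tend to $\delta_x$, uniformly in $s$ and $|x|\le R$. Thus $M_n(\tau_n+h_n)-M_n(\tau_n)\to0$ in probability for all bounded stopping times $\tau_n$. These two properties form Aldous' tightness criterion \cite{Ald}.

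(3)$\Rightarrow$(1). The limit has no fixed discontinuities, so $M_n(t_n)$ converges in law to its value at $t$ whenever $t_n\to t$. The law of $M_n(t_n)$ is $\lambda_n^\rhd(t_n)$.

A given chain is obtained from $\mu_{n,j}=m_{(j-1)/n,j/n}$ and $t_{n,j}=j/n$.
\end{proof}

\section{Khintchine's limit theorem without the variance condition}\label{secA}

\subsection{Tangent maps and univalence}

\begin{proof}[Proof of Theorem \ref{thmA}]
By \eqref{Pq} and Lemma \ref{cmp}, $\rho_{n,j_n}^{c_n,1}\wto\rho$ if and only if $\tilde\rho_{n,j_n}^{c_n,1}\wto\rho$. By \eqref{tilde}, the tangent maps are therefore exactly the $F$-transforms that are subsequential limits of
\begin{equation}\label{tm}
F_{n,j_n}(\,\cdot+c_n)-d_n,\qquad d_n=\Re F_{n,j_n}(c_n+i).
\end{equation}

(2)$\Rightarrow$(1). The map \eqref{tm} is the $F$-transform of $\delta_{d_n}\rhd\mu_{n,j_n}\rhd\delta_{-c_n}$.

(1)$\Rightarrow$(2). Suppose that $F_{\nu_n}\to F_\mu$ along a subsequence, and that $F_\mu(z)=F_\mu(w)$ with $z\ne w$. By (F6) there are $w_n\to w$ with $F_{\nu_n}(w_n)=F_{\nu_n}(z)$. Apply the factors of $F_{\nu_n}$ to $z$ and $w_n$ one at a time, and stop when the two orbits first meet. This gives $F_{\nu_n}=A_n\circ f_n\circ B_n$, where $f_n$ is a single factor and
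\[
B_n(z)\ne B_n(w_n),\qquad f_n(B_n(z))=f_n(B_n(w_n)).
\]
As $f_n$ is not a translation, $f_n=F_{n,j_n}$ for some $j_n$.

Put $c_n=\Re B_n(i)$. By Lemma \ref{fac}, along a subsequence both $B_n-c_n$ and $A_n\circ f_n(\,\cdot+c_n)$ converge to $F$-transforms. A second application of the lemma shows that the maps \eqref{tm} converge along a further subsequence to an $F$-transform. This limit is a tangent map, so it is univalent. But the maps \eqref{tm} identify the distinct points $B_n(z)-c_n$ and $B_n(w_n)-c_n$, which stay in a compact subset of $\Ha$. This contradicts (F6).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Let $\rho_{n,j_n}^{c_n,1}\wto\rho$. Under (V), for each $L>0$,
\[
\rho_{n,j_n}^{c_n,1}([-L,L])\le2a_{n,j_n}^2+2\int_{|x-c_n|\le L}x^2\,\mu_{n,j_n}(\dd x)\to0 .
\]
So $\rho=0$, and the tangent map is the identity.

Assume (U). If $(c_n)$ has a bounded subsequence, infinitesimality gives $\rho=0$. Otherwise $(1+x^2)\rho$ is the vague limit of $c_n^2\,\mu_{n,j_n}(c_n+\cdot\,)$. For large $n$ the modes lie in $[-1,1]$, so on any bounded interval these measures eventually have monotone densities. Hence $(1+x^2)\rho$ has a monotone density, and the tangent map is univalent by (F5).

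For the last claim, let $\mathcal S$ be the set of $F$-transforms of limits of arrays of uniform distributions, on intervals that shrink uniformly to $\{0\}$. Such arrays satisfy both (U) and (V). The set $\mathcal S$ is closed under composition and, by a diagonal argument, under convergence to $F$-transforms. By Theorem \ref{thmC} and the classical law of large numbers and central limit theorem, it contains the translations and the maps $\sqrt{z^2-2t}$. Hence it contains the flows of the real constant vector fields and of the fields $1/(x-z)$, $x\in\R$.

If $\rho$ is finitely supported, then $\phi^{\gamma,\rho}$ is a positive combination of these fields. Running them in turn on short time intervals and using Proposition \ref{propL}, we see that the flow of $\phi^{\gamma,\rho}$ lies in $\mathcal S$. Now let $\mu\in\Univ$. By \cite[Theorem 1.16]{FHS} and Theorem \ref{thmC}, $F_\mu=F_{01}$ for some triple $([0,1],\gamma,H)$. Take fine partitions of $[0,1]$ into intervals $I_l$. Approximate $\gamma$ by functions that are linear on each $I_l$, and $H$ by measures $\sum_l\rho_l\otimes U(I_l)$ with finitely supported $\rho_l$. Proposition \ref{propL} gives $F_\mu\in\mathcal S$.
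\end{proof}

\subsection{Convergence of arbitrary infinitesimal arrays}

\begin{proof}[Proof of Theorem \ref{thmB}]
Define $\tilde R_n$ and $\tilde H_n$ like $R_n$ and $H_n$, with the same times $t_{n,j}$ but with the measures $\tilde\rho_{n,j}^{c_{n,j},r}$. By \eqref{tilde}, the jumps driven by $(K_n,0,\tilde H_n)$ are the maps $F_{n,j}(\,\cdot+c_{n,j})-c_{n,j-1}$. Their composition telescopes, so the solution for this triple satisfies
\begin{equation}\label{tele}
F_{\lambda_n}=c_{n,0}+F^n_{01}.
\end{equation}

Step 1 (comparison). Suppose that $R_n(\R)$ or $\tilde R_n(\R)$ is bounded. By \eqref{Pq} and Lemma \ref{cmp},
\[
P_r\tilde\rho_{n,j}^{c_{n,j},r}(z)=(1+o(1))P_r\rho_{n,j}(z)
\]
uniformly in $j$. This holds for each fixed $z$, and also uniformly for $z=iy$, $y\ge r$. Consequently $(R_n)$ is bounded and tight if and only if $(\tilde R_n)$ is.

Assume this, and let $H_n\wto H$ along a subsequence. For continuous $g\ge0$, the same relation shows that $\int g(u)\tilde H_n(\,\cdot\,,\dd u)\wto\int g(u)H(\,\cdot\,,\dd u)$. Hence $\tilde H_n\wto H$. The time marginal of $H_n$ has density at most $1+R_n(\R)$, so that of $H$ has no atoms.

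Step 2 (sufficiency in (1), and (2)). If the conditions in (1) hold for some $r$, every subsequence of $(c_{n,0},K_n,H_n)$ has a further subsequence converging to some $(c,K,H)$. Along it, $F_{\lambda_n}$ converges to the $F$-transform $c+F_{01}$, by \eqref{tele}, Step 1 and Proposition \ref{propL}. This proves that $(\lambda_n)$ is tight, and it proves (2).

Step 3 (necessity in (1)). Let $(\lambda_n)$ be tight, and take any $r$ with $\sup_nq_{\lambda_n}(ir)\le1/3$. Fix $n$, and put $z_j(y)=F_{n,j+1}\circ\cdots\circ F_{n,k_n}(iy)$ and $\zeta_j=c_{n,j}+ir$. Imaginary parts increase along an orbit, so
\begin{equation}\label{sumq}
\sum_jq_{n,j}(z_j(y))\le\frac1y\sum_j\bigl(\Im z_{j-1}(y)-\Im z_j(y)\bigr)=q_{\lambda_n}(iy).
\end{equation}
We claim that $|z_j(r)-\zeta_j|\le r$ for all $j$. This is clear for $j=k_n$. If it holds for all indices $l>j$, then Lemma \ref{est} and \eqref{sumq} give
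\[
|\Re(z_j(r)-\zeta_j)|\le\sum_{l>j}|\phi_{n,l}(z_l(r))-\phi_{n,l}(\zeta_l)|\le2r\sum_{l>j}q_{n,l}(z_l(r))\le\frac{2r}3,
\]
where $\phi_{n,l}=F_{n,l}-\id$. Since $0\le\Im(z_j(r)-\zeta_j)\le r/3$, the claim follows. In particular $|c_{n,0}|\le|F_{\lambda_n}(ir)|+r$ is bounded.

Apply the last part of Lemma \ref{est} to the function $F_{n,j+1}\circ\cdots\circ F_{n,k_n}-c_{n,j}-\id\in\cN$. The claim then gives $|z_j(y)-c_{n,j}-iy|\le y$ for all $y\ge r$. Hence
\[
P_r\tilde R_n(iy)=\sum_jq_{n,j}(c_{n,j}+iy)\le4\sum_jq_{n,j}(z_j(y))\le4q_{\lambda_n}(iy).
\]
The right side tends to $0$ as $y\to\infty$, uniformly in $n$. So $(\tilde R_n)$ is bounded and tight, and by Step 1 so is $(R_n)$.

Step 4 (proof of (3)). The condition is necessary because $F_{01}=F_{0s}\circ F_{st}\circ F_{t1}$. Conversely, let $F_{01}(z)=F_{01}(w)$ with $z\ne w$, and let $s<1$ be the largest point of $K$ with $F_{s1}(z)=F_{s1}(w)$. For $t\in K\cap(s,1]$, the map $F_{st}$ identifies the distinct points $F_{t1}(z)$ and $F_{t1}(w)$. These lie in a compact set independent of $t$. If such $t$ accumulated at $s$, then $F_{st}\to\id$ would contradict (F6). So $s$ begins a gap on which the condition fails. Finally, $\max_j\rho_{n,j}(\R)\to0$ forces $K=[0,1]$.
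\end{proof}

\begin{corollary}\label{corB}
In both statements below, the conditions may be required for some $r$, or equivalently for all large $r$.
\begin{enumerate}[\rm(a)]
\item $\lambda_n\wto\delta_a$ if and only if $c_{n,0}\to-a$ and $R_n(\R)\to0$.
\item Suppose that all tangent measures vanish, as they do under {\rm(V)}. Then $\lambda_n$ converges to the centered arcsine law of variance $1$ if and only if $c_{n,0}\to0$ and $R_n\wto r^{-2}\delta_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Taking imaginary parts in \eqref{LE}, we see that $F_{01}$ is a real translation only if $H=0$. In that case $F_{01}=\id$.

(b) Either side implies that $(R_n)$ is bounded and tight. Any sequence $\rho_{n,j_n}\le R_n$ is then relatively compact, and its limit points vanish by hypothesis. So every limit point $(c,K,H)$ has $K=[0,1]$. By Step 1 above, $H=H_t(\dd x)\,\dd t$ with $H_t(\R)$ bounded. If the space marginal of $H$ is $r^{-2}\delta_0$, then \eqref{LE} integrates to $F_{01}(z)=\sqrt{z^2-2}$. This proves sufficiency.

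Conversely, let $c+F_{01}(z)=\sqrt{z^2-2}$. By the argument of Step 4, $c+F_{0t}$ is univalent. Its range is simply connected and contains $\Ha\setminus(0,i\sqrt2]$, so it is the complement of a vertical slit at $0$, possibly empty. Thus $c+F_{0t}(z)=\sqrt{(z-u_t)^2-2v_t}$, with $u_0=-c$, $u_1=0$, $v_0=0$ and $v_1=1$. It follows that $F_{t1}(z)=u_t+\sqrt{z^2-2+2v_t}$. As $F_{t1}(i)$ is Lipschitz in $t$, so are $u_t$ and $v_t$. Differentiating \eqref{LE} and using the identity theorem, we obtain for almost every $t$
\[
\int N_r(x,w)\,H_t(\dd x)=-\dot u_t+\frac{\dot v_t}{u_t-w},\qquad w\in\Ha .
\]
The real part at $w=ir$ gives $\dot u_t=\dot v_tu_t/(u_t^2+r^2)$. Since $u_1=0$, we get $u\equiv0$. Hence $c=0$ and $H_t=r^{-2}\dot v_t\delta_0$.
\end{proof}

\section{L\'evy's limit theorem}\label{secD}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\star$ be $\rhd$ or $*$, and suppose that $\alpha_n=D_{b_n}(\mu_1\star\cdots\star\mu_n)$ converges to a non-Dirac law $\alpha$. Then $b_n\to0$ and $b_{n+1}/b_n\to1$. The possible limits are exactly the $\star$-selfdecomposable laws, and for $\star=\rhd$ they lie in $\Univ$. For these facts see \cite[\S29]{GK} and \cite[Theorem 6.43 and its proof, Theorem 6.49]{FHS}.

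Step 1. We show that $b_n\sim\min_{m\le n}b_m$. Otherwise there is $c>1$ such that, for infinitely many $n$, some $m\le n$ has $b_n/b_m\ge c$. Take the largest such $m$. Then $m\to\infty$ and $b_n/b_m\to c$, and $\alpha_n$ has the left factor $D_{b_n/b_m}\alpha_m\wto D_c\alpha$.

For $\star=*$ this gives $|\hat\alpha(\xi)|\le|\hat\alpha(c\xi)|$ for all $\xi$, and so $|\hat\alpha|\equiv1$. For $\star=\rhd$, (F2) shows that $\Omega=F_\alpha(\Ha)$ satisfies $\Omega\subset c\,\Omega$. The set $\Omega$ contains truncated cones of every aperture \cite{BV}, so $\Omega=\Ha$, and the univalent map $F_\alpha$ is a translation. In both cases $\alpha$ is a Dirac measure, a contradiction.

Step 2. By Step 1 we may replace $b_n$ by $(1+1/n)\min_{m\le n}b_m$, and so assume that $(b_n)$ is strictly decreasing. Put $t_{n,0}=0$ and $t_{n,j}=b_n/b_j$. The mesh tends to zero, because $b_n\to0$ and $b_{j+1}/b_j\to1$. Moreover $\lambda^\star_n(t_{n,j})=D_{t_{n,j}}\alpha_j$, and therefore $\lambda_n^\star(t_n)\wto D_t\alpha$ whenever $t_n\to t$. By Theorem \ref{thmC}, the other convolution converges as well.

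Step 3. In the notation of Section \ref{secC}, the same scaling gives $F_{0t}(z)=tF_\mu(z/t)$ and $\Phi_t(z)=t\Phi(z/t)$. Letting $n\to\infty$ in \eqref{block}, we find for $z=iy$, $y\ge1$, that
\[
F_{t1}(z)=z+(1-t)\bigl(\Phi(z)-z\Phi'(z)\bigr)+o(1-t),\qquad t\uparrow1 .
\]
Differentiating $F_\mu=F_{0t}\circ F_{t1}$ at $t=1$ yields $F_\mu-zF_\mu'=(\Phi-z\Phi')F_\mu'$. This is \eqref{SD}.

The equation determines $F_\mu$ up to a constant factor and $\Phi$ up to a multiple of $z$. The behavior at infinity removes both ambiguities. Constant real $\Phi$ corresponds to $F_\mu=\id+\Phi$, so Dirac measures correspond to Dirac measures, and the other limit is not Dirac. Every selfdecomposable law of either kind occurs as a limit, so \eqref{SD} is a bijection.
\end{proof}

\section{Identical entries and centering constants}\label{secE}

When the centering constants diverge, an orbit drifts a long way almost horizontally. We cut it at a point where the motion is nearly a translation. The two halves give the Boolean and the free factor, much as two Fatou coordinates give a Lavaurs map \cite{Lav}. The comparison of consecutive steps that opens Step 1 is taken from \cite{SH}.

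\begin{proof}[Proof of Theorem \ref{thmE}]
Write $f_n=F_{\nu_n}=\id+\phi_n$ and $q_n=q_{\nu_n}$. Suppose that $F_n=f_n^{\circ k_n}(\,\cdot-b_n)\to F_\mu$. If a subsequence of $(b_n)$ converges to some $b$, then $\mu\rhd\delta_{-b}$ is a limit of powers. It lies in $\ID$ by \cite[Theorem 1.1]{SH}, so (a) holds. Assume now that $|b_n|\to\infty$. For large $n$ the Pick function $\phi_n$ is then not identically zero, so it has no zeros.

Step 1 (derivatives of iterates). For $z\in\Ha$ and $0\le j\le k_n$ put $z_j=f_n^{\circ j}(z-b_n)$ and $d_j=d_j(z)=\phi_n(z_j)$. We have $d_{k_n}=\phi_n(F_n(z))\to0$. As in \eqref{sumq},
\[
\limsup_n\sum_{j\le k_n}q_n(z_j)\le q_\mu(z).
\]
Lemma \ref{est} gives $|d_{j+1}/d_j-1|\le\sqrt{q_n(z_j)q_n(z_{j+1})}$. Take $z=iy$ with $q_\mu(iy)<1/2$. For large $n$ these bounds sum to at most $1/2$, and hence $\max_j|d_j|\le2|d_{k_n}|\to0$.

For any other $z$, the orbits of $z$ and $iy$ have bounded imaginary parts, so by Schwarz--Pick they remain a bounded distance apart. Lemma \ref{est} then gives $\max_j|d_j(z)|\to0$ as well. From \eqref{dq},
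\[
\Bigl|\frac{d_{j+1}}{d_j}-f_n'(z_j)\Bigr|\le\frac{|d_j|\,q_n(z_j)}{\Im z},\qquad|f_n'(z_j)-1|\le q_n(z_j)\le\frac{|d_j|}{\Im z}.
\]
The first bounds sum to $o(1)$. Therefore, uniformly in $0\le l\le m\le k_n$,
\begin{equation}\label{der}
\prod_{l\le j<m}f_n'(z_j)=(1+o(1))\frac{d_m}{d_l}.
\end{equation}

Step 2 (the cut). For $z=i$ we have $\sum_{j<k_n}|d_j|\ge|F_n(i)-i+b_n|\to\infty$, while $\sum_{j<k_n}\Im d_j$ is bounded. So there is $m=m_n$ with $\Im d_m(i)=o(\ell_n)$, where $\ell_n=|d_m(i)|$. Along a subsequence, $d_m(i)/\ell_n\to\varsigma\in\{1,-1\}$. Put $c_n=\Re f_n^{\circ m}(i-b_n)$. By Lemma \ref{est}, $\phi_n(\,\cdot+c_n)/\ell_n\to\varsigma$. By Lemma \ref{fac} we may assume that
\[
f_n^{\circ m}(\,\cdot-b_n)-c_n\to B,\qquad f_n^{\circ(k_n-m)}(\,\cdot+c_n)\to A,
\]
where $A,B$ are $F$-transforms with $F_\mu=A\circ B$. In particular $d_m(z)/\ell_n\to\varsigma$ for every $z$. Applying \eqref{der} to the two halves of the orbit, we obtain
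\begin{equation}\label{halves}
\frac{\ell_n}{\phi_n(z-b_n)}\to\varsigma B'(z),\qquad\frac{\phi_n(F_n(z))}{\ell_n}\to\varsigma A'(B(z)).
\end{equation}

Step 3 (the two factors). The first relation in \eqref{halves} shows that $\psi_1=B-\id\in\cN$ satisfies $\varsigma\Im\psi_1'\le0$. By the second, a subsequence of $\phi_n/\ell_n$ converges to a Pick function $p$ with $p\circ A=\varsigma A'$. This identity holds on $B(\Ha)$ and hence on $\Ha$. Thus $p\not\equiv0$, so $p$ has no zeros. Let $h$ be the primitive of $\varsigma/p$ with $h\circ A=\id$. Then $\varsigma\Im h'\le0$, and $h$ is univalent by (F5).

We claim that $\psi_2=\id-h$ belongs to $\cN$. If $\Im h(w)\le0$, then clearly $\Im\psi_2(w)>0$. If $\Im h(w)>0$, then univalence gives $w=A(h(w))$, so $\Im w\ge\Im h(w)$. Hence $\psi_2$ is a Pick function. It lies in $\cN$ because $\psi_2(A(iy))=A(iy)-iy=o(y)$. We now have $B=\id+\psi_1$ and $(\id-\psi_2)\circ A=\id$, with $\varsigma\Im\psi_1'\le0\le\varsigma\Im\psi_2'$. By (F5) this is (b).

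Step 4 (the converse). The set of limits contains the measures in (a) by (F4). It is invariant under reflection, and it is weakly closed by a diagonal argument. In (b) we may therefore assume that $u_1$ is non-increasing and $u_2$ is non-decreasing. We may also assume that both are constant near $+\infty$ and near $-\infty$. Indeed, the functions $u_l(\max\{-R,\min\{x,R\}\})$ tend to $u_l$ and are dominated by $u_l+u_l(0)$, and both factors in (b) depend continuously on $\rho_l$.

Put $\psi_l=\phi^{\gamma_l,\rho_l}$, $B=\id+\psi_1$ and $h=\id-\psi_2$, and let $A$ be the $F$-transform with $h\circ A=\id$. We have $\psi_l'(z)=\int(x-z)^{-1}\dd u_l(x)=O(1/|z|)$ at infinity. So as $L\to\infty$, the function $\psi_l(\,\cdot\pm L)$ tends to $i\pi u_l(\pm\infty)$ after subtraction of real constants of size $O(\log L)$. With $\kappa=u_1(+\infty)+u_2(-\infty)$, define
\[
h_L(z)=z-\psi_2(z)+\psi_1(z+2L)+\kappa\log(z+L)-i\pi u_1(+\infty).
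\]
There are real numbers $\alpha_L=O(\log L)$ and $\beta_L=-2L+O(\log L)$ such that
\[
h_L-\alpha_L\to h,\qquad h_L(\,\cdot-2L)-\beta_L\to B .
\]
Moreover $\Im h_L'\le0$, and $h_L'(iy)\to1$ as $y\to\infty$. Hence $h_L$ is univalent and $1/h_L'\in\cN$. The flow $(g^L_t)$ of $1/h_L'$ satisfies $h_L\circ g^L_t=h_L+t$. Take $t=\alpha_L-\beta_L$, which is positive for large $L$. Then
\[
(h_L-\alpha_L)\bigl(g^L_t(z-2L)\bigr)=h_L(z-2L)-\beta_L\to B(z)=h\bigl(A(B(z))\bigr).
\]
By (F6) and the univalence of $h_L$, we conclude that $g^L_t(\,\cdot-2L)\to A\circ B$. So the measure in (b) is a limit of measures of the form (a).

The measures in (a) lie in $\Univ$ by (F4). In (b), the map $A$ has a left inverse and $B$ is univalent by (F5). The last assertion of the theorem is proved by the example below.
\end{proof}

\begin{example}
The map $F(z)=z+\log z$ is the $F$-transform of a measure of the form (b), with $u_1=\mathbf 1_{(-\infty,0)}$ and $u_2=0$. Its range is $\Ha\setminus\{x+i\pi:x\le-1\}$. If the measure had the form (a), then $F(\,\cdot+b)=g\circ g$ for some univalent $F$-transform $g$. The range of $g$ is simply connected and contains that of $F$. So it is $\Ha$ or a real translate of $F(\Ha)$, and $g$ is a translation or has the form $z+\log(z-a)+a'$ with $a,a'\in\R$. Thus $\Im g(g(iy))-y$ tends to $0$ or to $\pi$ as $y\to\infty$. But $\Im F(iy+b)-y\to\pi/2$, a contradiction.

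In particular, the set of translates of measures in $\ID$ is not weakly closed, although $\ID$ itself is closed \cite[Corollary 1.2]{SH}.
\end{example}

\end{document}
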